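\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The profile polytope of $t$-intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an $n$-dimensional vector space over $\mathbb{F}_q$. A family of subspaces of $V$ is \emph{$t$-intersecting} if any two members meet in dimension at least $t$, and its \emph{profile} lists the number of members of each dimension. We determine the convex hull of the profiles of $t$-intersecting families for all $n$, $t$ and $q$. It has exactly $\lfloor (n-t)/2\rfloor+1$ essential extreme points. For arbitrary positive weights depending on the dimension, we find the maximum weight of a $t$-intersecting family and all families attaining it. Gerbner and Patk\'os determined the polytope for $t=1$, and the Erd\H{o}s--Ko--Rado and Katona problems for vector spaces correspond to particular weights. The proof passes to lattice walks by the shifting of Li, Lv and Wen, and then uses exchanges of Ahlswede--Khachatrian type that work in all dimensions at once.
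\end{abstract}

\section{Introduction}

This paper is about intersecting families of subspaces of mixed dimensions. We write $[a,b]=\{a,\dots,b\}$ and $[n]=[1,n]$. Throughout, $q$ is a prime power, $n\ge t\ge 1$, and $V$ is a vector space over $\mathbb{F}_q$ with basis $v_1,\dots,v_n$. We put $E_c=\operatorname{span}(v_1,\dots,v_c)$. A $k$-dimensional subspace is called a \emph{$k$-space}, and the Gaussian coefficient $\qb{n}{k}$ counts the $k$-spaces of $V$.

A family $\cF$ of subspaces is \emph{$t$-intersecting} if $\dim(U\cap U')\ge t$ for all $U,U'\in\cF$, including $U=U'$. When all members have the same dimension, the largest such families are known. The bound below is due to Hsieh \cite{Hsieh} and Frankl and Wilson \cite{FW}, and the description of equality was completed by Tanaka \cite{Tanaka}.

\begin{theorem}[\cite{FW,Hsieh,Tanaka}]\label{thm:EKR}
Let $n\ge 2k\ge 2t$. A $t$-intersecting family of $k$-spaces has at most $\qb{n-t}{k-t}$ members. If equality holds, then it consists of all $k$-spaces containing a fixed $t$-space, or $n=2k$ and it consists of all $k$-spaces of a fixed $(2k-t)$-space.
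\end{theorem}

When all dimensions are allowed, Frankl and Tokushige \cite{FT} found the maximum size, in analogy with Katona's theorem for sets \cite{Katona}. Li, Lv and Wen \cite{LLW} recently introduced a shifting technique for subspaces and gave combinatorial proofs of both results.

Profile polytopes, introduced for set systems by P.~L.~Erd\H{o}s, Frankl and Katona \cite{EFK1,EFK2}, treat all such questions together; see also \cite{Engel}. Let $f_j(\cF)$ be the number of $j$-spaces in $\cF$, and call $f(\cF)=(f_0(\cF),\dots,f_n(\cF))$ the \emph{profile} of $\cF$. Let $\Pi(n,t,q)$ be the convex hull of the profiles of all $t$-intersecting families. An extreme point of $\Pi(n,t,q)$ is \emph{essential} if no other point of $\Pi(n,t,q)$ is at least as large in every coordinate. Knowing these points amounts to knowing the maximum of
\[
\omega(\cF)=\sum_{j=0}^n\omega_jf_j(\cF)
\]
for every choice of weights $\omega_0,\dots,\omega_n\ge 0$.

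\begin{problem}\label{prob}
Determine the profile polytope $\Pi(n,t,q)$.
\end{problem}

Gerbner and Patk\'os \cite{GP} solved Problem~\ref{prob} for $t=1$. For $t\ge2$, to our knowledge, the maximum was known only for special weights, such as those above. We solve the problem for all parameters.

For $t\le k\le (n+t)/2$ and $0\le r\le k-t$, define the truncated Frankl family
\[
\cA_{r,k}=\{U:\dim U\ge k,\ \dim(U\cap E_{t+2r})\ge t+r\}\cup\{U:\dim U\ge n+t-k\}.
\]
It is $t$-intersecting by the dimension formula. For each $k$ we single out one of these families:
\[
\cM_k=\begin{cases}
\cA_{0,k}=\{U\supseteq E_t:\dim U\ge k\}\cup\{U:\dim U\ge n+t-k\},&2k<n,\\[2pt]
\cA_{k-t,k}=\{U:\dim(U\cap E_{2k-t})\ge k\},&2k\ge n.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\omega_0,\dots,\omega_n\ge0$, and let $\cF$ be a $t$-intersecting family of subspaces of $V$. Then
\[
\omega(\cF)\le\max_{t\le k\le (n+t)/2}\omega(\cM_k).
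\]
If all weights are positive, equality holds if and only if, for some $k$ attaining the maximum and up to an invertible linear map of $V$,
\begin{enumerate}
\item[(a)] $\cF=\cM_k$; or
\item[(b)] $t=1$, $n=2k$ and $\cF=\cA_{0,k}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The polytope $\Pi(n,t,q)$ consists of the nonnegative vectors that are bounded above, coordinatewise, by a convex combination of the vectors $f(\cM_k)$, $t\le k\le(n+t)/2$. These $\lfloor (n-t)/2\rfloor+1$ vectors are exactly its essential extreme points.
\end{corollary}

For example, when $q=2$, $n=6$ and $t=2$, the essential extreme points $(f_2,\dots,f_6)$ are
\[
(1,15,35,15,1),\qquad(0,15,91,63,1),\qquad(0,0,651,63,1).
\]
Our proof uses $q\ge 2$ in an essential way, and it does not settle the corresponding problem for sets.

\medskip
\noindent\textbf{Proof Overview and New Techniques.} The shifting of \cite{LLW} turns the problem into one about lattice walks, encoded as in Frankl's random walk method \cite{Frankl}. Lowering a peak of a walk multiplies its weight by $q$. Call a peak critical if lowering it takes the walk out of an optimal family. As in the generating set and pushing--pulling methods of Ahlswede and Khachatrian \cite{AK1,AK2}, we compare the family with two opposite modifications of it. We do this at every position, and find that all critical peaks have height exactly $t$.

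At height $t$ the conflicts between walks need not form a bipartite graph, so two modifications are not enough. The new step is to classify the walks by their previous visit to height $t$, and to build one modification for each class. The gain grows geometrically with the distance from that visit, which allows us to combine all the modifications. No exchange alters the dimension, so the argument is independent of the weights. It leaves only the families $\cA_{r,k}$, and a convexity inequality in $r$ selects the $\cM_k$.

\medskip
\noindent\textbf{Paper Organization.} Section~\ref{sec:prelim} contains the reduction to walks and the basic properties of critical peaks. In Section~\ref{sec:lemmas} we show that critical peaks occur at no more than one position. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:main}. Two inequalities for Gaussian coefficients are verified in the Appendix.

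\section{Preliminary Results}\label{sec:prelim}

\subsection{Subspaces and Walks}

The \emph{pivot set} of a subspace $U$ is $\{c\in[n]:U\cap E_c\ne U\cap E_{c-1}\}$. If it equals $A$, then $\dim(U\cap E_c)=|A\cap[c]|$ for all $c$. By reduced echelon form, exactly $q^{\inv(A)}$ subspaces have pivot set $A$, where
\[
\inv(A)=|\{(i,j):1\le i<j\le n,\ i\notin A,\ j\in A\}|.
\]
The \emph{walk} of $A\subseteq[n]$ is the function
\[
h_A(c)=2|A\cap[c]|-c\qquad(0\le c\le n).
\]
It steps up at the elements of $A$ and down elsewhere, and $h_A(c)\equiv c\pmod 2$.

Two sets $A,B$ are \emph{linked at $c$} if $h_A(c)+h_B(c)\ge 2t$, and \emph{linked} if they are linked at some $c$. In particular, they are linked at $n$ exactly when $|A|+|B|\ge n+t$. A family $\cG\subseteq 2^{[n]}$ is \emph{linked} if any two members, possibly equal, are linked.

Let $\cV(\cG)$ be the family of all subspaces whose pivot sets lie in $\cG$. If $U,U'$ have pivot sets $A,B$, then the dimension formula in $E_c$ gives $\dim(U\cap U')\ge (h_A(c)+h_B(c))/2$. Hence $\cV(\cG)$ is $t$-intersecting whenever $\cG$ is linked. The following converse is due to Li, Lv and Wen. We include their argument to keep the paper self-contained.

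\begin{lemma}[{\cite[Corollary 3.2 and Lemma 3.3]{LLW}}]\label{lem:shift}
For every $t$-intersecting family $\cF$, there is a $t$-intersecting family $\cF'$ with the same profile whose pivot sets form a linked family.
\end{lemma}

\begin{proof}
Let $d_i$ be the number of members containing $v_i$. Among the $t$-intersecting families with profile $f(\cF)$, choose $\cF'$ so that $(d_1,\dots,d_n)$ is lexicographically largest. Let $H$ be a hyperplane with $E_{j-1}\subseteq H$ and $v_j\notin H$. We first show that
\begin{equation}\label{eq:shifted}
U\in\cF',\ U\not\subseteq H\quad\Longrightarrow\quad (U\cap H)+\mathbb{F}_qv_j\in\cF'.
\end{equation}

Each $U\not\subseteq H$ has the form $X+\mathbb{F}_q(v_j+x)$, where $X=U\cap H$ and $x\in H$ is determined modulo $X$. For each $X$ arising from a member of $\cF'$, choose a representative $X+\mathbb{F}_q(v_j+y_X)\in\cF'$ with $y_X\in H$, taking $y_X=0$ if possible. Replace every member $X+\mathbb{F}_q(v_j+x)$ by $X+\mathbb{F}_q(v_j+x-y_X)$, and keep the members contained in $H$. This map is injective and preserves both dimensions and intersections with $H$.

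Let $U_1,U_2\in\cF'$ and $X_i=U_i\cap H$. If $\dim(X_1\cap X_2)\ge t$, then the images are $t$-intersecting. Otherwise this dimension is $t-1$. Then $U_1,U_2$ share a vector $v_j+x$, and their representatives share a vector $v_j+y$, with $x,y\in H$. Both images contain $v_j+x-y$, so they are again $t$-intersecting. The map preserves $d_1,\dots,d_{j-1}$, and it increases $d_j$ if \eqref{eq:shifted} fails. This proves \eqref{eq:shifted}.

Now suppose that $U,U'\in\cF'$ have pivot sets $A,B$ that are not linked, and choose them to maximize $\sum_c(h_A(c)+h_B(c))$. The set $A\cap B$ contains the pivots of $U\cap U'$, so $|A\cap B|\ge t$. It does not contain $[t]$, as $A,B$ are not linked at $t$. Thus there is $j\ge1$ with $j+1\in A\cap B$ and, say, $j\notin A$. Take $x\in(U\cap E_{j+1})\setminus E_j$ and a hyperplane $H\supseteq E_{j-1}$ containing neither $v_j$ nor $x$. By \eqref{eq:shifted}, $(U\cap H)+\mathbb{F}_qv_j$ lies in $\cF'$, and its pivot set is $(A\setminus\{j+1\})\cup\{j\}$. Using this subspace in place of $U$ changes $h_A+h_B$ only at $j$, where the sum rises to its value at $j+1$. The new pair is still not linked, contrary to our choice.
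\end{proof}

\subsection{Critical Sets}

In this subsection and in Section~\ref{sec:lemmas}, all weights are positive. Put $w(A)=\omega_{|A|}q^{\inv(A)}$ and $w(\cG)=\sum_{A\in\cG}w(A)=\omega(\cV(\cG))$. Fix a linked family $\cG$ for which $w(\cG)$ is maximum. By maximality,
\begin{equation}\label{eq:mono}
A\in\cG\ \text{ and }\ h_B\ge h_A\ \text{pointwise}\quad\Longrightarrow\quad B\in\cG.
\end{equation}

For $1\le c<n$, a set $A$ has a \emph{peak} at $c$ if $c\in A$ and $c+1\notin A$. In that case let $\sigma_cA=(A\setminus\{c\})\cup\{c+1\}$. This operation lowers $h_A(c)$ by $2$ and leaves the rest of the walk unchanged, and $w(\sigma_cA)=qw(A)$.

We call $A$ \emph{critical at $c$} if $A\in\cG$ has a peak at $c$ and $\sigma_cA\notin\cG$. Two sets critical at $c$, possibly equal, \emph{conflict} if they are linked only at $c$. Since they are not linked at $c-1$, conflicting sets satisfy
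\begin{equation}\label{eq:conflict}
h_A(c)+h_B(c)=2t.
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $\cK_1,\cK_2$ be disjoint families of sets critical at $c$. Suppose that every set conflicting with a member of one of these families belongs to the other. Then $\cK_1=\cK_2=\emptyset$.
\end{lemma}

\begin{proof}
Put $\cG_1=(\cG\setminus\cK_2)\cup\{\sigma_cA:A\in\cK_1\}$. We check that $\cG_1$ is linked.

Let $A\in\cK_1$ and $B\in\cG$, and suppose that $\sigma_cA$ and $B$ are not linked. Then $A$ and $B$ are linked only at $c$, and \eqref{eq:conflict} holds. The sum of their walks is smaller at $c-1$ and at $c+1$, so $B$ has a peak at $c$. The set $\sigma_cB$ is not linked with $A$, and hence $B$ is critical at $c$. Thus $B$ conflicts with $A$, and $B\in\cK_2$.

Next let $A,B\in\cK_1$. They do not conflict, so they are linked at a position other than $c$. The sets $\sigma_cA$ and $\sigma_cB$ are linked there as well.

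Define $\cG_2$ symmetrically. Both families are linked, so
\[
0\ge w(\cG_1)+w(\cG_2)-2w(\cG)=(q-1)\bigl(w(\cK_1)+w(\cK_2)\bigr).\qedhere
\]
\end{proof}

By \eqref{eq:conflict}, we may apply Lemma~\ref{lem:exchange} to the critical sets with $h_A(c)>t$ and those with $h_A(c)<t$. We conclude that
\begin{equation}\label{eq:height}
A\text{ is critical at }c\quad\Longrightarrow\quad h_A(c)=t.
\end{equation}
In particular, such a position has the form $c=t+2s$ with $s\ge0$. Let $\Sigma$ be the set of all $s$ such that some set is critical at $t+2s$. For any $A\subseteq[n]$, define its \emph{pattern}
\[
D(A)=\{s:0\le s\le (n-t)/2,\ h_A(t+2s)\ge t\}.
\]
Two sets whose patterns meet are linked. The next lemma shows that sizes and patterns control the whole family.

\begin{lemma}\label{lem:pattern}
The following statements hold.
\begin{enumerate}
\item[(i)] If $A\in\cG$, $|B|=|A|$ and $D(A)\cap\Sigma\subseteq D(B)$, then $B\in\cG$.
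\item[(ii)] If $A,B\in\cG$ and $|A|+|B|<n+t$, then $D(A)\cap D(B)\cap\Sigma\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\min\{h_A,h_B\}$ is the walk of a set $C$ of size $|A|$. Choose $A'\in\cG$ with $h_C\le h_{A'}\le h_A$ and with $\sum_ch_{A'}(c)$ minimum. Suppose that $A'\ne C$. Among the positions with $h_{A'}(c)>h_C(c)$, take one where $h_{A'}$ is largest. Then $0<c<n$. Moreover, $A'$ has a peak at $c$, because a higher neighbouring point would also lie strictly above $h_C$.

By minimality, $A'$ is critical at $c$. So $c=t+2s$ with $s\in\Sigma$, and $h_{A'}(c)=t$. Then $s\in D(A)\cap\Sigma\subseteq D(B)$, which gives $h_C(c)\ge t$, a contradiction. Therefore $C\in\cG$, and $B\in\cG$ by \eqref{eq:mono}.

(ii) Lowering a peak preserves the size and cannot enlarge the pattern. So we may assume that all peaks of $A$ and $B$ are critical, and hence have height $t$. Let $A,B$ be linked at $c$, with $h_B(c)\ge t$, say. If $[c+1,n]\subseteq B$, then they are also linked at $n$, contrary to $|A|+|B|<n+t$.

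Otherwise let $c'+1$ be the first position after $c$ outside $B$, and let $p$ be the largest element of $B\cap[c']$. Then $B$ has a peak at $p$, and
\[
t=h_B(p)\ge h_B(c')\ge h_B(c)\ge t.
\]
It follows that $p=c'=c$. Thus $c=t+2s$ with $s\in\Sigma$ and $h_B(c)=t$, and consequently $h_A(c)\ge t$.
\end{proof}

The two lemmas below describe $\cG$ completely. Their proofs are given in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:single}
Suppose that $\Sigma\ne\emptyset$, and let $r=\max\Sigma$. Then some $A\in\cG$ satisfies $2|A|<n+t$ and $D(A)\cap[0,r]=\{r\}$.
\end{lemma}

\begin{lemma}\label{lem:frankl}
We have $\cV(\cG)=\cA_{r,k}$ for some $t\le k\le(n+t)/2$ and $0\le r\le k-t$.
\end{lemma}

\subsection{Inequalities for Frankl Families}

For $t+2r\le n$, let $a_r(j)$ be the number of $j$-spaces $U$ with $\dim(U\cap E_{t+2r})\ge t+r$. Then
\begin{equation}\label{eq:profile}
f_j(\cA_{r,k})=\begin{cases}
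0,&j<k,\\
a_r(j),&k\le j<n+t-k,\\
\qb{n}{j},&j\ge n+t-k.
\end{cases}
\end{equation}
We compare these profiles by means of two lemmas, proved in the Appendix.

\begin{lemma}\label{lem:convex}
If $r\ge1$ and $t+r+1\le j\le n-r-1$, then $2a_r(j)<a_{r-1}(j)+a_{r+1}(j)$.
\end{lemma}

\begin{lemma}\label{lem:ends}
Let $t<k<(n+t)/2$ and $e=k-t$.
\begin{enumerate}
\item[(i)] If $2k<n$, then $(e+1)a_e(k)<a_0(k)$.
\item[(ii)] If $2k\ge n$, then $a_0(j)\le a_e(j)$ for $k\le j<n+t-k$, with strict inequality for $j>k$.
\end{enumerate}
\end{lemma}

\section{Proofs of the Lemmas on Critical Sets}\label{sec:lemmas}

\subsection{The Last Critical Position}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Put $c=t+2r$, so that $c<n$. A \emph{type} is a pair $(k,D)$ with $0\le k\le n$ and $D\subseteq[0,r-1]$. Consider the $k$-sets $A$ with
\[
D(A)\cap[0,r-1]=D\qquad\text{and}\qquad h_A(c+1)=t-1.
\]
Let $\cP(k,D)$ consist of those with $h_A(c)=t$, and $\cQ(k,D)$ of those with $h_A(c)=t-2$. By Lemma~\ref{lem:pattern}(i), each of these two families is contained in $\cG$ or disjoint from it. Define
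\[
i(D)=r-\max D\quad\text{for }D\ne\emptyset,\qquad i(\emptyset)=r+1.
\]

\begin{claim}\label{cl:gain}
If $\cP(k,D)\ne\emptyset$, then $w(\cQ(k,D))>(2^{i(D)}-1)\,w(\cP(k,D))$. In particular, $\cQ(k,D)\ne\emptyset$.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:gain}.} Write $i=i(D)$, and let $A\in\cP(k,D)$.

\emph{Case 1: $r-1\in D$.} Here $i=1$. Let $c+1-u$ be the largest element of $A\cap[c]$, where $u\ge1$, and replace this element by $c+1$ to obtain $A'$. The walk changes only at the positions $x\in[c+1-u,c]$, where it drops from $t+c-x$ to $t+c-x-2$. It therefore stays at height at least $t$ at those $x$ with $x\le c-2$, and $A'\in\cQ(k,D)$. Also $w(A)=q^{-u}w(A')$, and $A$ is determined by $A'$ and $u$. Only finitely many values of $u$ occur, so
\[
w(\cP(k,D))<w(\cQ(k,D))\sum_{u\ge1}q^{-u}\le w(\cQ(k,D)).
\]

\emph{Case 2: $r-1\notin D$.} Put $p=t+2\max D+1$ if $D\ne\emptyset$, and $p=0$ otherwise. In the first case $h_A(p)=t-1$ and $c-p=2i-1$, so $A$ has exactly $i$ elements in $[p+1,c]$. In the second case it has $t+r\ge i$ elements there. Move each of these elements one position to the right. Since $c+1\notin A$, this defines an injective map $A\mapsto A'$ with $w(A')\ge q^iw(A)$, and
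\[
h_{A'}(x)=h_A(x-1)-1\qquad(p<x\le c+1).
\]
The rest of the walk is unchanged.

Let $x=t+2s$ with $p<x\le c$. Then $h_A(x-1)\le t-1$. Indeed, for $s<r$ this follows from $s\notin D$, for $s=r\ge1$ it follows from $r-1\notin D$, and for $s=r=0$ it is trivial. Hence $h_{A'}(x)\le t-2$. As $h_{A'}(c+1)=t-1$, we obtain $A'\in\cQ(k,D)$. Therefore $w(\cQ(k,D))\ge2^iw(\cP(k,D))$.\hfill$\blacksquare$

\medskip
Call a type \emph{active} if $\emptyset\ne\cP(k,D)\subseteq\cG$ and $\cQ(k,D)\cap\cG=\emptyset$. Active types exist: if $A$ is critical at $c$, then $A\in\cP(k,D)$ and $\sigma_cA\in\cQ(k,D)$ for one and the same type.

Suppose that the lemma is false. Then
\begin{equation}\label{eq:high}
2k\ge n+t\qquad\text{whenever $(k,\emptyset)$ is active}.
\end{equation}
For $1\le i\le r+1$, obtain $\cG_i$ from $\cG$ as follows. For each active type $(k,D)$, add $\cQ(k,D)$ if $i(D)=i$, and delete $\cP(k,D)$ if $i(D)\ne i$.

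\begin{claim}\label{cl:linked}
Every $\cG_i$ is linked.
\end{claim}

\noindent\textbf{Proof of Claim~\ref{cl:linked}.} It suffices to consider an added set $A\in\cQ(k,D)$ and an arbitrary $B\in\cG_i$. Suppose first that $B\in\cP(k',D')\cup\cQ(k',D')$ for an active type $(k',D')$. Then $i(D')=i(D)=i$. If $i\le r$, both patterns contain $r-i$. If $i=r+1$, the sets are linked at $n$ by \eqref{eq:high}.

Now suppose that $B\in\cG$ does not lie in $\cP(k',D')$ for any active type, and that $A,B$ are not linked. Then $k+|B|<n+t$ and $D(B)\cap D=\emptyset$. Choose $A_0\in\cP(k,D)\subseteq\cG$. Lemma~\ref{lem:pattern}(ii), applied to $A_0$ and $B$, gives $r\in D(B)$. Since $A,B$ are not linked at $c+1$, parity gives $h_B(c+1)\le t-1$.

Thus $B\in\cP(k',D')$ for a type with $k'=|B|$ and $D'\cap D=\emptyset$. This type is not active, and $\cQ(k',D')\ne\emptyset$ by Claim~\ref{cl:gain}. So there is a set $B'\in\cQ(k',D')\cap\cG$. The patterns of $A_0$ and $B'$ have no common element in $[0,r]$, although $k+k'<n+t$. This contradicts Lemma~\ref{lem:pattern}(ii).\hfill$\blacksquare$

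\medskip
By Claim~\ref{cl:linked} and the maximality of $w(\cG)$,
\[
0\ge\sum_{i=1}^{r+1}2^{-i}\bigl(w(\cG_i)-w(\cG)\bigr)
\ge\sum_{(k,D)\text{ active}}\Bigl(2^{-i(D)}w(\cQ(k,D))-\bigl(1-2^{-i(D)}\bigr)w(\cP(k,D))\Bigr).
\]
The last sum is nonempty, and each of its terms is positive by Claim~\ref{cl:gain}. This contradiction proves the lemma.
\end{proof}

\subsection{At Most One Position is Critical}

\begin{proof}[Proof of Lemma~\ref{lem:frankl}]
If $\Sigma=\emptyset$, then Lemma~\ref{lem:pattern}(ii) shows that $2|A|\ge n+t$ for all $A\in\cG$. In this case $\cV(\cG)\subseteq\cA_{0,k}$ with $k=\lfloor(n+t)/2\rfloor$.

Now let $r=\max\Sigma$, and call a set $B$ \emph{small} if $2|B|<n+t$. By Lemmas~\ref{lem:single} and~\ref{lem:pattern}(ii), every small member of $\cG$ has $r$ in its pattern. Suppose that $s\in\Sigma$ and $s\ne r$. Split the sets critical at $t+2s$ into the small ones and the others. Two small ones are linked at $t+2r$, and two of the others are linked at $n$. So there is no conflict within either part, and Lemma~\ref{lem:exchange} shows that both parts are empty. This contradicts $s\in\Sigma$. Hence $\Sigma=\{r\}$.

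Let $k$ be the smallest size of a member of $\cG$. A member of this size is small and has $r$ in its pattern, so $t+r\le k<(n+t)/2$. By Lemma~\ref{lem:pattern}(ii), every $B\in\cG$ with $|B|<n+t-k$ has $r\in D(B)$. Therefore $\cV(\cG)\subseteq\cA_{r,k}$.

In both cases the pivot sets of the containing family form a linked family. The maximality of $w(\cG)$ then forces equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By continuity, we may assume that all weights are positive. Let $\cF$ be a $t$-intersecting family of maximum weight. Take $\cF'$ from Lemma~\ref{lem:shift}, and let $\cG$ be its family of pivot sets. Every linked family gives a $t$-intersecting family of the same weight, and $\cF'\subseteq\cV(\cG)$. Hence $\cG$ is a linked family of maximum weight and $\cF'=\cV(\cG)$. Lemma~\ref{lem:frankl} now gives
\[
f(\cF)=f(\cA_{r,k})\qquad\text{for some $r$ and $k$}.
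\]

\subsection*{The upper bound}

We show that $f(\cF)=f(\cM_k)$. If $k=t$ or $2k=n+t$, then $\cA_{r,k}=\cM_k$. So assume that $t<k<(n+t)/2$, and put $e=k-t$. The middle range in \eqref{eq:profile} is then $t+e\le j\le n-e-1$. Inequalities between profiles are understood coordinatewise. There are three cases in which $\cA_{r,k}$ is not $\cM_k$.

\medskip
\noindent\textbf{Case 1.} $0<r<e$.

For each $j$ in the middle range, the sequence $a_0(j),\dots,a_e(j)$ is strictly convex by Lemma~\ref{lem:convex}. Thus
\[
f(\cA_{r,k})\le\Bigl(1-\frac re\Bigr)f(\cA_{0,k})+\frac re\,f(\cA_{e,k}),
\]
with strict inequality in coordinate $k$. This contradicts the maximality of $\omega(\cF)$.

\medskip
\noindent\textbf{Case 2.} $r=e$ and $2k<n$.

Here $k+1\le(n+t)/2$, so $\cA_{e+1,k+1}$ is defined. We claim that
\[
f(\cA_{e,k})\le\frac1{e+1}f(\cA_{0,k})+\frac e{e+1}f(\cA_{e+1,k+1}).
\]
In coordinate $k$ this holds strictly, by Lemma~\ref{lem:ends}(i). For $k+1\le j\le n-e-1$, the sequence $a_0(j),\dots,a_{e+1}(j)$ is convex by Lemma~\ref{lem:convex}, and $f_j(\cA_{e+1,k+1})\ge a_{e+1}(j)$. In all other coordinates the three profiles agree. This proves the claim, which again contradicts maximality.

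\medskip
\noindent\textbf{Case 3.} $r=0$ and $2k\ge n$.

Lemma~\ref{lem:ends}(ii) gives $f(\cA_{0,k})\le f(\cM_k)$. By maximality, the two profiles are equal.

\medskip
Thus $f(\cF)=f(\cM_k)$, and the upper bound follows.

\subsection*{The extremal families}

If $2k=n+t$, then the profile alone shows that $\cF=\cM_k$. Assume that $2k<n+t$. Then $\cF$ has no members of dimension less than $k$. Its $k$-spaces number $\qb{n-t}{k-t}$ if $2k\le n$, and $\qb{2k-t}{k-t}$ if $2k\ge n$.

If $2k\le n$, we apply Theorem~\ref{thm:EKR} to these $k$-spaces. If $2k>n$, we apply it to their annihilators, which form an $(n-2k+t)$-intersecting family of $(n-k)$-spaces. After a linear change of coordinates, one of the following holds.

\emph{(1) $2k\ge n$, and $\cF$ contains all $k$-spaces of $E_{2k-t}$.} If $\dim(U\cap E_{2k-t})<k$, then some $k$-space of $E_{2k-t}$ meets $U$ in dimension less than $t$. Hence $\cF\subseteq\cM_k$, and equality follows from the profiles.

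\emph{(2) $2k\le n$, and $\cF$ contains all $k$-spaces through $E_t$.} Let $U$ be a $j$-space with $j<n+t-k$ and $i=\dim(U\cap E_t)<t$. Choosing a subspace in general position in $V/E_t$, we find a $k$-space through $E_t$ that meets $U$ in dimension $\max\{i,j+k-n\}<t$. Hence $\cF\subseteq\cA_{0,k}$, and $\cF=\cA_{0,k}$ by maximality. If $2k<n$ or $k=t$, this family is $\cM_k$. If $2k=n$ and $k>t\ge2$, then Lemma~\ref{lem:ends}(ii) gives $f_{k+1}(\cA_{0,k})<f_{k+1}(\cM_k)$, which is impossible. The only remaining possibility is (b).

Conversely, when $t=1$ and $n=2k$, the families $\cA_{0,k}$ and $\cM_k$ have the same profile. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $Q$ be the set of real vectors bounded above by a convex combination of the $f(\cM_k)$. It is closed and convex, and any point outside $Q$ is separated from it by a functional with nonnegative coefficients. So Theorem~\ref{thm:main} gives $\Pi(n,t,q)\subseteq Q$. Deleting all members of a given dimension preserves the $t$-intersecting property. Hence $\Pi(n,t,q)$ contains every nonnegative vector in $Q$. It also follows that every essential extreme point is one of the $f(\cM_k)$.

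Now fix $k$ and put $j=n+t-k$. For $k'\ge k$, the family $\cM_{k'}$ contains all $j$-spaces. For $k'<k$ it does not. Indeed, $j<n+t-k'$, and for $r\le k'-t$ some $j$-space meets $E_{t+2r}$ in dimension $\max\{0,j+t+2r-n\}<t+r$. Among the $\cM_{k'}$ with $k'\ge k$, only $\cM_k$ has members of dimension $k$.

Choose positive weights with $\omega_k$ much larger than all weights other than $\omega_j$, and, if $j\ne k$, with $\omega_j$ much larger than $\omega_k$. Then $f(\cM_k)$ is the unique maximizer on $\Pi(n,t,q)$, so it is an essential extreme point.
\end{proof}

\section{Appendix}

We write $\br{x}=1-q^{-x}$. For integers $x\ge1$ we have $\br{x}\ge1/2$, $\br{x+1}\ge3/4$ and $\br{x}/\br{x+1}\ge2/3$.

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Put $u=t+r\ge2$, $c=u+r$, $L=j-u\ge1$ and $M=n-j-r\ge1$. Let $X,Y,X',Y'$ be the sums of $q^{\inv(A)}$ over the $j$-sets whose patterns contain, respectively, $r$ but not $r-1$; $r-1$ but not $r$; $r+1$ but not $r$; and $r$ but not $r+1$. Then
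\[
a_r(j)-a_{r-1}(j)=X-Y,\qquad a_{r+1}(j)-a_r(j)=X'-Y',
\]
so we must prove that $Y+X'>X+Y'$.

In each of the four cases, the walk takes two equal steps between heights $t-2$ and $t$ at prescribed positions. Counting the parts of the walk before and after these steps gives
\begin{align*}
X&=\qb{c-2}{r}q^{r(L+2)}\qb{L+M}{L},&
Y&=\qb{c-2}{r-1}q^{(r+1)(L+1)}\qb{L+M}{L+1},\\
X'&=\qb{c}{r+1}q^{(r+1)(L+1)}\qb{L+M-2}{L-1},&
Y'&=\qb{c}{r}q^{(r+2)L}\qb{L+M-2}{L},
\end{align*}
where $Y'=0$ if $M=1$. Let $Z=\qb{c}{r}q^{rL}\qb{L+M}{L}$. Then
\[
\frac XZ=\frac{\br{u}\br{u-1}}{\br{c}\br{c-1}}\in\Bigl[\frac38,1\Bigr].
\]

If $M=1$, then
\[
\frac{X'}Z=(q^u-1)\cdot\frac{q^{r+1}}{q^{r+1}-1}\cdot\frac{q^L(q-1)}{q^{L+1}-1}>\frac32,
\]
so $X'>X=X+Y'$, as required. Assume now that $M\ge2$. Then
\[
\frac{Y'}Z=\frac{\br{M}\br{M-1}}{\br{L+M}\br{L+M-1}}\in\Bigl[\frac38,1\Bigr].
\]
Moreover,
\[
\xi:=\frac YX=q^{M-u+1}\frac{\br{r}\br{M}}{\br{u-1}\br{L+1}},\qquad
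\eta:=\frac{X'}{Y'}=q^{u-M+1}\frac{\br{u}\br{L}}{\br{r+1}\br{M-1}}.
\]
Consequently
\[
\xi\eta\ge q^2\cdot\frac{\br{r}}{\br{r+1}}\cdot\frac{\br{L}}{\br{L+1}}\ge\frac{16}9.
\]

We need $X(\xi-1)+Y'(\eta-1)>0$. This is clear if $\xi,\eta\ge1$. Otherwise let $\zeta=\min\{\xi,\eta\}<1$. The other of the two numbers is at least $16/(9\zeta)>1$, and hence
\[
\frac{X(\xi-1)+Y'(\eta-1)}Z\ge\zeta-1+\frac38\Bigl(\frac{16}{9\zeta}-1\Bigr)
=\zeta+\frac2{3\zeta}-\frac{11}8\ge2\sqrt{\frac23}-\frac{11}8>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
We have $a_0(j)=\qb{n-t}{j-t}$ and $a_e(k)=\qb{2k-t}{e}$.

(i) For $N\ge e$ we have $\qb{N+1}{e}>q^e\qb{N}{e}$. Since $n-t\ge2k-t+1$, this gives
\[
a_0(k)>2^ea_e(k)\ge(e+1)a_e(k).
\]

(ii) Let $b(j)$ be the number of $j$-spaces meeting $E_{2k-t}$ in dimension exactly $k$. Then
\[
a_e(j)\ge b(j)=\qb{2k-t}{k}q^{e(j-k)}\qb{n-2k+t}{j-k}.
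\]
As $2k\ge n$, we have $b(k)\ge a_0(k)$. For $k\le j<n+t-k$, put $d=j-k$ and $m=n-j$, so that $m>e$. Then
\[
\frac{b(j+1)/b(j)}{a_0(j+1)/a_0(j)}
=q^e\cdot\frac{q^{m-e}-1}{q^m-1}\cdot\frac{q^{e+d+1}-1}{q^{d+1}-1}
>q^e\br{m-e}\ge1.
\]
Thus $b(j)/a_0(j)$ is strictly increasing in this range, which proves (ii).
\end{proof}

\end{document}
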